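# The Supersymmetric Sectors of Five-Branes and KK-Monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every fraction of supersymmetry that a connected five-brane in flat space can preserve, for arbitrary shape, time dependence and worldvolume flux. The IIA NS-5-brane and the M-5-brane preserve 0, 1, 2, 3, 4, 8 or 16 of the 32 bulk supersymmetries. The IIB NS-5-brane can in addition preserve 5 or 6, and all these values occur. We then find the local form of every solution of the non-linear field equations that preserves more than 1/8 of supersymmetry, which includes the whole 1/4-sector. The 5/32- and 3/16-sectors consist of travelling waves and have no T-duals on the IIA five-brane.

## 1. Introduction

Brane boundaries and brane intersections appear on the worldvolume as solitons [1]. Papadopoulos [2] used these solitons to sort the states of NS-5-branes and Kaluza-Klein (KK) monopoles into sectors, labelled by the fraction of bulk supersymmetry preserved. He placed constant fluxes in the 1/2-sector and the 0-brane, string, 2-brane and 3-brane solitons in the 1/4-sector, and he matched the IIA and IIB solitons by T-duality. This leaves open which sectors exist and what else they contain.

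Many more solitons have been found since. They include calibrated surfaces [3], their superpositions with strings and waves [4], non-linear instantons [5], spikes in a constant flux [6] and five-brane supertubes [7]. These constructions start from a chosen ansatz or set of projections. Exhaustive results are known for two planar M-5-branes without flux, either static [8] or moving [9], and for time-independent D-2-branes in three space dimensions [10]. We know of no such result for a curved five-brane with flux.

In this letter we make no ansatz. We consider one smooth connected brane in flat space, with singular points such as soliton cores removed. Let $N$ be the number of bulk supersymmetries that it preserves. We shall prove the following.

(i) For the IIA NS-5-brane and the M-5-brane, $N\in\{0,1,2,3,4,8,16\}$.

(ii) For the IIB NS-5-brane, $N\in\{0,1,2,3,4,5,6,8,16\}$.

(iii) Every value in both lists is attained by a solution of the field equations.

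(iv) Every solution with $N>4$ is locally one of the following.

| $N$ | IIB NS-5-brane | IIA NS-5-brane |
|---|---|---|
| 16 | flat, with constant flux | flat, with constant flux |
| 8 | (17) or (18) | lift of a D-4-brane solution (17) or (18), supertube (19), or wave (20) |
| 5, 6 | wave (8) | none |

Several of these families are known, and we say so where they arise. What is new is that the lists are complete.

Sections two and three restrict the sectors of the IIB and IIA five-branes, and section four gives examples in the sectors that remain. Section five solves the 1/4-sector. Section six treats T-duality and KK-monopoles, and section seven concludes.

## 2. The Sectors of the IIB NS-5-brane

### 2.1 Supersymmetry

By S-duality we may study the D-5-brane, and it is useful to treat all D-$p$-branes together. A configuration is a connected oriented submanifold $\Sigma$ of $\mathbb E^{(1,9)}$ with Lorentzian induced metric $g$, together with a closed two-form $F$ such that $\det(g+F)<0$. At each point define a Lorentz transformation $R$ by

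$$R(w+Fw+n)=w-Fw-n ,\tag{1}$$

where $w$ is tangent and $n$ is normal. The kappa-symmetry condition on the two constant Majorana-Weyl spinors is $\epsilon_R=\hat R\,\epsilon_L$, where $\hat R$ is a spinor lift of $R$ [11]. Since $\Sigma$ is connected, the preserved supersymmetries form the space

$$\mathcal S=\{\epsilon_L\in\mathbf{16}:\ (R^{-1}dR)\,\epsilon_L=0\ \text{on }\Sigma\}.\tag{2}$$

Thus $N=16$ exactly when $R$ is constant, that is, when the brane is flat and the flux is constant.

Near any point we may use the static gauge based on the tangent plane there. Combine the gauge potential and the transverse scalars into the ten-dimensional two-form $\mathcal F=d(A-X_i\,dx^i)$, which is independent of the transverse coordinates $x^i$. Let $\rho$ be the reflection of these coordinates. Then

$$R=\rho\,\mathrm{Cay}(\mathcal F),\qquad \mathrm{Cay}(\mathcal F)=(1-\mathcal F)(1+\mathcal F)^{-1}.\tag{3}$$

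Indeed, half the sum of $(1+\mathcal F)v$ and $\rho(1-\mathcal F)v$ is the tangent vector $w=(v^\mu,v^\mu\partial_\mu X^i)$, and half their difference has tangential part $Fw$. The field equations are those of ten-dimensional Born-Infeld theory,

$$\mathcal G^{MN}\partial_M\mathcal F_{NP}=0,\qquad \mathcal G_{MN}=(1-\mathcal F^2)_{MN}.\tag{4}$$

Set $E=(1+\mathcal F)^{-1}$. Differentiating (3) gives

$$\Theta(a;b,c)\equiv(\partial_{Ea}\mathcal F)(Eb,Ec)=-\tfrac12\,b\cdot(R^{-1}\partial_{Ea}R)\,c .\tag{5}$$

The Bianchi identity says that the cyclic sum of $\Theta$ vanishes. Equation (4) says that its trace on $a,b$ vanishes.

### 2.2 Isotropy algebras

Suppose that $5\le N<16$, and let $\mathfrak h\subset\mathfrak{so}(1,9)$ be the annihilator of $\mathcal S$. The possible $\mathfrak h$ are known [12], and we recall the argument. Each non-zero $\epsilon\in\mathcal S$ has a null vector bilinear, whose Clifford action kills $\epsilon$ and which is invariant under $\mathfrak h$.

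Suppose that two of these vectors are not parallel. Then $\mathfrak h\subset\mathfrak{so}(8)$ fixes a spinor of each chirality, so $\mathfrak h\subset\mathfrak g_2$. Under $\mathfrak g_2$ the $\mathbf{16}$ is two copies of the octonions, and $\mathcal S$ is two copies of the subalgebra killed by $\mathfrak h$. As $5\le N<16$, this subalgebra is $\mathbb H$. Hence $N=8$, and $\mathfrak h=\mathfrak{su}(2)$ consists of the anti-self-dual two-forms on some $\mathbb E^4$.

Otherwise all the vectors are parallel to one null vector $k$. Then $\mathcal S$ lies in the $\mathbf 8_s$ killed by $k$. The stabiliser $\mathfrak{so}(8)\ltimes\mathbb R^8$ of $k$ acts on $\mathbf 8_s$ through its full rotation algebra, so

$$\mathfrak h=\mathfrak{so}(8-N)\ltimes\mathbb R^8 .\tag{6}$$

Here $\mathbb R^8$ consists of the null rotations $k\wedge e$ with $e\cdot k=0$. These kill all of $\mathbf 8_s$, so $N=7$ is impossible. This leaves $N=5,6,8$ and proves (ii).

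### 2.3 The 5/32- and 3/16-sectors

Let $N=5$ or $6$. The vector $k'=Rk$ is constant. Choose an $\mathbb E^8$ orthogonal to $k$ and $k'$. It is isomorphic to both $k^\perp/k$ and $k'^\perp/k'$, so $R$ induces an orthogonal map $R_8$ of $\mathbb E^8$. By triality, the $\mathfrak{so}(3)$ in (6) acts on $\mathbb E^8$ through three anticommuting complex structures $J_r$, which generate a group $Sp(1)$. Therefore

$$\Theta(a;\cdot,\cdot)=\textstyle\sum_r f^r(a)\,J_r+k\wedge e(a).$$

Take $a\in k^\perp$. Choose a unit vector $b\in\mathbb E^8$ orthogonal to the quaternionic line through the $\mathbb E^8$ part of $a$, and put $c=J_sb$. The only term that survives in the cyclic sum of $\Theta(a;b,c)$ is $\pm f^s(a)$. So $f^s(a)=0$, that is,

$$\partial_{Ea}R_8=0\quad\text{whenever }a\cdot k=0 .\tag{7}$$

Since $N<8$, there is a non-empty open set on which $dR_8\neq0$. There the $f^r$ are multiples of $k$ and do not all vanish. At the base point of a static gauge, a normal vector $n$ has $En=n$, so $f^r(n)=0$. Hence $n\cdot k=0$ on this set. As $Rn=-n$, the normal space injects into $\ker(1+R_8)$.

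Shrink the open set until this kernel has constant dimension. For smooth sections $n,n'$ of the kernel we have $(dR_8)n'=-(1+R_8)dn'$, and so

$$n\cdot R_8^{-1}(dR_8)\,n'=-\big((1+R_8)n\big)\cdot dn'=0 .$$

The kernel is thus isotropic for a non-zero combination of the $J_r$, which is a symplectic form. It follows that

$$9-p\le\dim\ker(1+R_8)\le4 .$$

In particular, **a D-$p$-brane with $p\le4$ cannot have $N=5$ or $6$.**

For $p=5$ the kernel has dimension four, so $\det R_8=1=\det R$. If $k$ and $k'$ were not parallel, a reflection fixing $\mathbb E^8$ would take $k'$ to $k$. Composing it with $R$ would give $\det R_8=-\det R$. So $k'$ is parallel to $k$. By (1) and (3), $k$ is then tangent to the brane and $\mathcal Fk$ is a constant multiple of $k$.

Use coordinates with $ds^2=-du\,dv+dx^Idx^I$ and $k=\partial_v$, and let $\mathcal B_{IJ}=\mathcal F_{IJ}$. Then $R_8=\rho\,\mathrm{Cay}(\mathcal B)$. Since $E$ preserves $k^\perp$, equation (7) says that $\mathcal B$ depends only on $u$. The Bianchi identity now gives, locally,

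$$\begin{gathered}\mathcal F=d\Big(\lambda\,u\,dv+\tfrac12\mathcal B_{IJ}(u)\,x^Idx^J+\varphi(u,x)\,du\Big),\\ \mathrm{Cay}\,\mathcal B(u)\in\mathrm{Cay}\,\mathcal B(0)\cdot Sp(1),\qquad \big[(1-\mathcal B^2)^{-1}\big]^{IJ}\partial_I\partial_J\varphi=0,\end{gathered}\tag{8}$$

where $\lambda$ is constant. The last equation is all that remains of (4), because $\mathcal G^{uu}=\mathcal G^{uI}=0$, nothing depends on $v$, and $\mathcal F_{vP}$ is constant. Conversely, any field (8) that is independent of the transverse coordinates is a solution with $N\ge5$.

## 3. The Sectors of the IIA NS-5-brane

### 3.1 Supersymmetry

The IIA NS-5-brane is an M-5-brane with one periodic transverse scalar, so we work in $\mathbb E^{(1,10)}$. We use the covariant formulation of [13], written with $2\times2$ quaternionic matrices.

In a frame adapted to the brane, a tangent vector $v$ is a Hermitian matrix. Set $\tilde v=\mathrm{tr}\,v-v$, so that $v\tilde w+w\tilde v=-2\,v\cdot w$. Let $\gamma_1,\dots,\gamma_5$ be anticommuting Hermitian matrices with square one. A spinor is a pair $\epsilon=(\psi,\chi)$ of matrices. The tangent and normal gamma matrices and the spinor product are

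$$\Gamma(v)\epsilon=(v\chi,-\tilde v\psi),\qquad\Gamma_i\epsilon=(\psi\gamma_i,-\chi\gamma_i),\qquad\bar\epsilon\epsilon'=\mathrm{Re\,tr}(\psi^\dagger\chi'-\chi^\dagger\psi').\tag{9}$$

The group $Spin(1,5)=SL(2,\mathbb H)$ acts from the left, and $Spin(5)=Sp(2)$ acts from the right.

The self-dual three-form $h$ of [13] corresponds to an anti-Hermitian matrix $\eta$. The spinors that satisfy the kappa-symmetry condition at a point form the space

$$V=\{(\psi,\eta\psi)\}.\tag{10}$$

With a convenient normalisation, $h$, the symmetric map $m$ of [13] and the three-form field strength $H$ are given by

$$h(P,v,w)=-\mathrm{Re\,tr}(P\eta v\tilde w),\qquad m(P)=P+\widetilde{\eta P\eta^\dagger},\qquad \iota_{m(P)}H=\iota_Ph .\tag{11}$$

As usual the flux is taken to be subcritical, meaning that $m$ stays invertible as $\eta$ is scaled down to zero. The field equations are $dH=0$ and $(m^2)^{ab}\,\mathrm{II}_{ab}=0$, where $\mathrm{II}$ is the second fundamental form [13, 4].

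Let $K(\epsilon,\epsilon')$ and $\Omega(\epsilon,\epsilon')$ be the vector and two-form bilinears. For $\epsilon,\epsilon'\in V$, substituting (10) in (9) shows that $K$ is tangent to the brane and that

$$K=2\,m(P),\qquad \Omega|_\Sigma=2\,\iota_Ph=\iota_KH,\qquad P=\tfrac12(\psi\psi'^\dagger+\psi'\psi^\dagger).\tag{12}$$

We also need the variation of $V$ along a tangent direction $\xi$. Write $\mathrm{II}^i(\xi,w)=v_i\cdot w$. The adapted frame rotates with a generator proportional to $\sum_i\Gamma(v_i)\Gamma_i$. On an element of $V$, this generator changes $\chi-\eta\psi$ by $-\sum_i(\tilde v_i+\eta v_i\eta^\dagger)\psi\gamma_i$. So the derivative of a section of $V$, taken modulo $V$, is

$$M\psi=\sum_iD_i\,\psi\,\gamma_i+(\nabla_\xi\eta)\,\psi,\qquad D_i\propto\widetilde{m(v_i)} .\tag{13}$$

The $D_i$ are Hermitian and $\nabla_\xi\eta$ is anti-Hermitian. This is the same algebraic form as in the free tensor multiplet, whatever the flux.

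Let $\mathcal S$ be the space of constant spinors that lie in $V$ at every point. It is killed by $M$. Let $\mathcal K$ be the span of the constant vectors $K(\epsilon,\epsilon')$ with $\epsilon,\epsilon'\in\mathcal S$. We assume $N\ge5$ and distinguish two cases.

### 3.2 The case $\dim\mathcal K\ge2$

Now $\mathcal K$ contains a unit spacelike vector $e$. It is constant and everywhere tangent, so locally $\Sigma=\mathbb Re\times\Sigma'$. By (12), $F=-\iota_eH$ is the pull-back of a constant two-form. It is therefore closed, and it descends to $\Sigma'$. We shall show that $V$ is the space of spinors preserved by the D-4-brane $(\Sigma',F)$.

First, $V$ contains no eigenspinor of $\Gamma(e)$. If it did, one of $\eta\pm\tilde e$ would be singular. Each is minus the adjoint of the other, so both would be. There would then be non-zero columns $c,d$ with $\eta c=\tilde ec$ and $\eta d=-\tilde ed$. They are independent over $\mathbb H$, because $\tilde e$ is invertible. For $Q=cqd^\dagger+d\bar qc^\dagger$ with $q\in\mathbb H$ we find

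$$\eta Q\eta^\dagger=-\tilde eQ\tilde e=2(e\cdot Q)\tilde e-\tilde Q,\qquad\text{so}\qquad m(Q)=2(e\cdot Q)\,e .$$

Thus $m$ would send a four-dimensional space into a line, which is impossible.

Split $\epsilon=\epsilon_L+\epsilon_R$ into eigenspinors of $\Gamma(e)$. We have just shown that $V$ is the graph $\epsilon_R=U\epsilon_L$ of an invertible map $U$. Let $K_L$ and $K_R$ be the vector bilinears of $\epsilon_L$ and $\epsilon_R$. For $v\perp e$,

$$K\cdot v=(K_L+K_R)\cdot v,\qquad\Omega(v,e)=(K_L-K_R)\cdot v .$$

By (12), $K_L=w+Fw+n$ and $K_R=w-Fw-n$ for some tangent $w$ and normal $n$. The $K_L$ span $\mathbb E^{(1,9)}$, so $1+F$ is invertible and $K_R=RK_L$, with $R$ as in (1). Both bilinears are future-directed, so $R$ preserves time orientation and has a lift $\hat R$. The map $\hat R^{-1}U$ preserves all vector bilinears. It is therefore orthogonal and commutes with the $SO(9)$ gamma matrices, so it is $\pm1$.

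Sections 2.2 and 2.3 now apply with $p=4$, and they give $N=8$ or $16$.

### 3.3 The case $\dim\mathcal K=1$

Let $\mathcal K=\mathbb Rk$. At each point, the matrices $P$ formed from $\mathcal S$ are multiples of one positive semi-definite matrix $P_0\propto m^{-1}k$. In a suitable frame $P_0$ is either $1$ or $k_1=\mathrm{diag}(1,0)$. We also write $k_2=\mathrm{diag}(0,1)$.

**Suppose that $P_0=1$.** Then $\mathcal S$ contains five elements with $\psi_a\psi_b^\dagger+\psi_b\psi_a^\dagger=2\delta_{ab}$. The four matrices $I_a=\psi_a\psi_5^\dagger$, $a\le4$, are anti-Hermitian, anticommute and square to $-1$. So $\tau_5=I_1I_2I_3I_4$ and $\tau_a=I_a\tau_5$ are five anticommuting Hermitian matrices with square one, and they span the same space as the $\gamma_i$. Moreover $\psi_a=\tau_a(\tau_5\psi_5)$ for all five values of $a$. After an $Sp(2)$ rotation we may therefore assume that $M\gamma_l=0$ for every $l$.

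Expand $D_i=c_i+D_{ji}\gamma_j$ and $\nabla_\xi\eta=\frac12\alpha_{ij}\gamma_{ij}$. The scalar part of $M\gamma_l=0$ gives $c_l=0$. The vector part gives

$$D_{li}+D_{il}-\delta_{il}\,\mathrm{tr}D+\alpha_{il}=0,$$

so $\alpha=0$ and $D_{ji}$ is antisymmetric. What is left is $D_{ji}\gamma_{jli}=0$ for all $l$, which gives $D_{ji}=0$.

Hence $\mathrm{II}$ and $\nabla\eta$ vanish on the open set where $P_0$ is timelike. The vector $m^{-1}k$ is constant on each component of this set, so each component is also closed. If the set is not empty, the whole brane is flat with constant flux, which contradicts $\dim\mathcal K=1$. The same calculation shows that $N=16$ holds only for a flat brane with constant flux.

**So $P_0=k_1$ everywhere.** Let $W\subset V$ be the rank eight bundle on which the second row of $\psi$ vanishes, and call the first row $r\in\mathbb H^2$. Then $\mathcal S\subset W$. Let $q_\mu=1,\mathbf i,\mathbf j,\mathbf k$. On $W$, each row of $M\psi$ has the form

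$$T(r)=\textstyle\sum_\mu q_\mu\,r\,Y_\mu,\tag{14}$$

where the $Y_\mu$ are real combinations of $1$ and the $\gamma_i$, and so are Hermitian.

Suppose that some $Y_\mu\ne0$. Choose a row $a$ for which the real numbers $y_\mu=aY_\mu a^\dagger$ do not all vanish. For $q\in\mathbb H$,

$$T(qa)\,a^\dagger=\big(\textstyle\sum_\mu q_\mu y_\mu\big)\,q .$$

So $T$ has rank at least four, which contradicts $N\ge5$. Therefore $M$ kills all of $W$, and the first columns of the $D_i$ and of $\nabla_\xi\eta$ vanish.

Now let $\epsilon$ be a local section of $W$. Its derivative lies in $V$, because $M$ kills $W$. Call the second row of this derivative $r'$. For any $\epsilon_0\in\mathcal S$, with first row $r_0$, we have $K(\epsilon,\epsilon_0)\in\mathbb Rk$ at every point. Differentiating and using (12) gives $r'r_0^\dagger=0$. The rows $r_0$ fill more than four dimensions, so $r'=0$. Thus $W$ is a constant subspace, $\mathcal S=W$ and $N=8$. This completes the proof of (i).

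## 4. Worldvolume Solutions

The values $N=16$ and $N=8$ are attained by the solutions in [2]. For the others we use travelling waves, as in [4]. Let $L(u)$ be a non-constant smooth family of oriented four-planes through the origin of $\mathbb E^8$. Take zero flux and

$$\Sigma=\{(u,v,x):\ x\in L(u)\}.\tag{15}$$

On functions independent of $v$, the wave operator of $\Sigma$ is the Laplacian of $L(u)$. So $u$ and $x$ are harmonic, and the mean curvature vector is parallel to $k=\partial_v$. It is then both tangent and normal, so it vanishes. Hence (15) solves the field equations of both five-branes.

Let $\Gamma_L$ be the product of the gamma matrices along $L$. The kappa-symmetry matrices at $(u,x)$ and $(u,0)$ differ by a non-zero multiple of $\Gamma(k)\Gamma(n)\Gamma_L$, where $n$ is the normal velocity of $L$ at $x$. So every preserved spinor is killed by $\Gamma(k)$, and the remaining condition involves only $\Gamma_{L(u)}$.

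**The IIA five-brane.** The condition is $\Gamma_{L(u)}\epsilon=\epsilon$ on $\mathbf 8_s\oplus\mathbf 8_c$. Let $L(u)$ be obtained from the $1234$-plane by rotations through angles $u\theta_a$ in the $(a,a+4)$-planes. The generator of these rotations anticommutes with $\Gamma_{L(0)}$, so it must kill $\epsilon$. Its eigenvalues are proportional to $\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$, and $\Gamma_{L(0)}$ reverses all four signs. So $N$ is half the number of vanishing sums. The choices

$$\theta=(1,0,0,0),\quad(1,1,1,3),\quad(1,1,2,2),\quad(1,1,1,1),\quad(1,1,0,0)$$

give $N=0,1,2,3,4$.

**The IIB five-brane.** The condition is that $\Gamma_{L(u)}\epsilon_L$ be constant, with $\epsilon_L\in\mathbf 8_s$. Let $Z(u)\subset\mathbf 8_s$ be the four-plane on which $\Gamma_{L(u)}=1$. Then

$$N=\dim\bigcap_uZ(u)+\dim\bigcap_uZ(u)^\perp .$$

Since $Spin(8)$ is transitive on the four-planes of $\mathbf 8_s$, every smooth path $Z(u)$ occurs. The two intersections can thus be any orthogonal subspaces of dimension at most three. This gives $N=0,\dots,6$ and proves (iii).

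For explicit examples write $\mathbb E^8=\mathbb H^2$ and take $L(u)$ to be the quaternionic line $X=\zeta(u)\,x$. Static superpositions of such planes were studied in [14]. For one of the two directions of propagation, $\mathbf 8_s=\mathbb R^3\oplus\mathbb R^5$ under $Sp(2)$. The stabiliser of $L$ splits $\mathbb R^5$ into an irreducible four-plane and the line through $(1-|\zeta|^2,2\zeta)$, and the four-plane is an eigenspace of $\Gamma_L$. So $N=8-j$, where $j$ is the dimension spanned by these lines. In particular,

$$X=u\,x\quad\text{has }N=6,\qquad\qquad X=(u+\mathbf i\,u^2)\,x\quad\text{has }N=5 .$$

## 5. The 1/4-sector and Brane Solitons

### 5.1 The IIB NS-5-brane

We again treat all $p$. Let $B$ be the value of $\mathcal F$ at a base point, and use the coordinates $y=(1+B)x$. Let $f$ be the closed two-form $\mathcal F-B$ in these coordinates, so that $\mathcal F-B=(1-B)f(1+B)$ as matrices. Then

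$$1+\mathcal F=(1-Bf+f)(1+B),\qquad \mathrm{Cay}(B)^{-1}(1-\mathcal F)=(1-Bf-f)(1+B),$$

and hence

$$\mathrm{Cay}(B)^{-1}\mathrm{Cay}(\mathcal F)=\mathrm{Cay}(Y),\qquad Y=f(1-Bf)^{-1}.\tag{16}$$

By section 2.2, $N=8$ requires the left side to lie in $\exp\mathfrak h$, with $\mathfrak h=\mathbb R^8$ or $\mathfrak{su}(2)$. For both algebras the Cayley transform is a chart of the group near the identity. So the condition is $Y\in\mathfrak h$. Note that $Y$ and $f$ have the same image.

**Null rotations.** Here $f=k\wedge e$ with $e\cdot k=0$. Put $u=k\cdot y$. As $f$ is closed, $f=du\wedge d\varphi$ with $k\cdot\partial\varphi=0$. In the coordinates $y$ we have $\mathcal G=|dy+(1-B)f\,dy|^2$. It follows that $\mathcal G(k,\cdot)\propto du$, and that on each hyperplane of constant $u$

$$\mathcal G=|dz|^2,\qquad z=y-\varphi\,Bk .$$

Equation (4) therefore says that the Hessian of $\varphi$ has zero trace on the eight vectors $\partial/\partial z^I$ spanning $k^\perp/k$. Write $\varphi(y)=\Phi(z)$. By the chain rule this trace is $(1-Bk\cdot\partial\varphi)\,\partial_I\partial_I\Phi$, and the prefactor equals one at the base point. The general solution is thus

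$$f=du\wedge d\varphi,\qquad\varphi(y)=\Phi\big(y-\varphi(y)\,Bk\big),\qquad k\cdot\partial\Phi=0,\quad\Box\Phi=0 .\tag{17}$$

A background flux only shears the graph of a harmonic function. Tilted spikes of this kind are known [6].

**The algebra $\mathfrak{su}(2)$.** Here $f$ is a closed two-form on $\mathbb E^4$, so it depends only on those four coordinates. Let $b$ be the restriction of $B$ to $\mathbb E^4$. Where $f\neq0$ we have $Y^{-1}=f^{-1}-b$ on $\mathbb E^4$, with $f^{-1}=-{\star f}/\mathrm{Pf}f$. So $Y$ is anti-self-dual exactly when

$$f^++(\mathrm{Pf}f)\,b^+=0,\qquad df=0 .\tag{18}$$

This is the non-linear instanton equation of [5]. It implies (4), since for anti-self-dual $\Theta$ the vanishing of the cyclic sum gives the vanishing of the trace.

If $b^+=0$, equation (18) is linear. Otherwise write $b^+=\beta J$, with $J$ a flat Kähler form. Then (18) says that $\omega=J+2\beta f$ is a closed $(1,1)$-form with $\omega\wedge\omega=J\wedge J$. So $\omega$ is a Ricci-flat Kähler form, as in [15].

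The five-brane solutions are the fields (17) and (18) that are independent of four transverse coordinates. At $B=0$, the 0-brane of [2] is (17) with $k$ along time and one transverse direction. The 2-brane and the 3-brane are (18) with one and two directions of $\mathbb E^4$ transverse, respectively.

### 5.2 The IIA NS-5-brane

If $\dim\mathcal K\ge2$, section 3.2 shows that the configuration is the lift of a D-4-brane with $N=8$. The two sets of field equations are equivalent [13], so the solution is (17) or (18) with $p=4$.

If $\dim\mathcal K=1$, then $\mathcal S=W$ and $k\propto m(k_1)$. From (11), $\det m(k_1)=|\eta_{11}|^2$. So $k$ is timelike if $\eta_{11}\ne0$ and null if $\eta_{11}=0$.

**Timelike $k$.** A change of frame that preserves the direction of $k_1$ brings $\eta$ to $\mathrm{diag}(\mathbf i,s)$. Here $s$ is imaginary, and $|s|<1$ because the flux is subcritical. Then $m(k_1)=k_1+k_2\equiv\partial_t$ and $m(k_2)=|s|^2k_1+k_2$. The two-forms $J=\iota_{k_1}h$ and $S=\iota_{k_2}h$ live on the $\mathbb E^4$ of off-diagonal entries $z$, where

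$$J(z,z')=\mathrm{Re}(\mathbf i\,z\bar z'),\qquad S(z,z')=\mathrm{Re}(s\,\bar zz').$$

They have opposite duality, and $|S|=|s||J|$.

Sum $\Omega(\epsilon,\epsilon)$ over a basis of $\mathcal S$ that is orthonormal for the inner product defined by $K$. The result is a constant two-form. It is invariant under normal rotations, so it is tangential, and by (12) it is a multiple of $J$. Hence $J$ and its four-plane $\mathbb C^2$ are constant. Locally the brane is the product of time, $\mathbb C^2$ and a curve $\mathcal C\subset\mathbb E^6$ with unit tangent $\partial_\sigma=k_1-k_2$. Inverting $m$ in (11) gives

$$\iota_{\partial_t}H=J,\qquad\iota_{\partial_\sigma}H=\omega\equiv\frac{(1+|s|^2)J-2S}{1-|s|^2},$$

and $H$ vanishes on three vectors of $\mathbb C^2$. As $s$ varies, $\omega$ runs over all positive $(1,1)$-forms with the same volume as $J$. Imposing $dH=0$, we obtain

$$\Sigma=\mathbb R\times\mathbb C^2\times\mathcal C,\qquad H=dt\wedge J+d\sigma\wedge\omega_\sigma,\qquad\omega_\sigma\wedge\omega_\sigma=J\wedge J,\tag{19}$$

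where $\omega_\sigma$ is a time-independent Kähler form for each $\sigma$. These are the supertubes of [7].

Conversely, (19) is a solution for every curve, because $\mathrm{II}\propto d\sigma^2$ and $m(\partial_\sigma)=(1-|s|^2)k_1$ is null. By (9), $W$ is the joint eigenspace of two constant membrane projectors along orthogonal complex lines of $\mathbb C^2$. So it is preserved.

**Null $k$.** Now $k\propto k_1$. The first columns of the $D_i$ vanish, so $v_i\propto k$ and $\mathrm{II}\propto du^2$. Hence the transverse scalars can be taken to depend only on $u$, and the induced metric is flat. In a parallel frame $\eta_{21}$ is constant, and we may take it to be a real number $\nu$ with $0\le\nu<1$. The entry $\eta_{22}=s$ is free.

On a vector with diagonal entries $p_1,p_2$ and upper entry $z$, the map $m$ acts as

$$\begin{aligned}p_1&\mapsto(1+\nu^2)p_1+2\nu\,\mathrm{Re}(s\bar z)+|s|^2p_2,\\ p_2&\mapsto(1+\nu^2)p_2,\\ z&\mapsto z+\nu^2\bar z-\nu p_2s .\end{aligned}$$

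Also $h(k_1,z,z')=0$ and $h(k_1,z,k_2)=\nu\,\mathrm{Re}\,z$. So the only components of $H$ that depend on $s$ are $H(k_2,z,z')$. For imaginary $z'$ they equal $S(z,z')/(1\pm\nu^2)$, with the upper sign for real $z$ and the lower sign for imaginary $z$. Thus

$$X^i=X^i(u),\qquad H=H_0+du\wedge\omega_u ,\tag{20}$$

where $H_0$ is the covariantly constant flux with $s=0$. The form $\omega_u$ is anti-self-dual for the metric

$$\Big(\frac{1-\nu^2}{1+\nu^2}\Big)^2(d\,\mathrm{Re}\,z)^2+|d\,\mathrm{Im}\,z|^2 .$$

The equation $dH=0$ says that $\omega_u$ is independent of $v$ and closed for each $u$. The scalar equation holds because $m(k)$ is null. For $\nu=0$ these are waves and neutral strings of the kind found in [4].

Conversely, for (20) the operator $M$ kills $W=V\cap\ker\Gamma(k)$, so $W$ is constant and is preserved. This completes the proof of (iv).

## 6. T-duality and KK-monopoles

Suppose that a IIB five-brane is invariant under a spacelike translation. The same field $\mathcal F$ then describes a D-4-brane, which is timelike because $\det(g+F)$ is unchanged. This D-4-brane lifts to an M-5-brane. The resulting map is T-duality between the two NS-5-branes, written as S-duality followed by D-brane T-duality and a lift.

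The map changes only $\rho$ in (3), so it preserves $R^{-1}dR$ and $N$. The T-duality chains of [2] therefore extend to all fields (17) and (18) with such a symmetry, in any constant flux. By section 5.2, the only IIA solitons in the 1/4-sector that need not arise in this way are (19) and (20).

The 5/32- and 3/16-sectors lie outside all such chains. If one of their solutions had a spacelike translation symmetry, section 2.3 would apply with $p=4$, which is a contradiction. These solutions are invariant along the null vector $k$, so they have no timelike translation symmetry either. The two five-branes therefore have different sets of sectors.

The worldvolume theories of the IIA and M-theory KK-monopoles are the Born-Infeld theories with $p=5$ and $p=6$ [2]. That of the IIB KK-monopole is T-dual to the theory of the IIA NS-5-brane [16]. We take the supersymmetry conditions of the monopoles to be those inherited through these dualities. Then the IIA monopole has the sectors (ii) and the IIB monopole has the sectors (i), with the solutions listed in (iv). The M-theory monopole also has the sectors (ii), by section 2.2 and because every $p=5$ solution extends to $p=6$. Its 1/4-sector is given by (17) and (18).

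## 7. Concluding Remarks

We have found all the supersymmetric sectors of a connected five-brane in flat space, and the local form of all solutions that preserve more than 1/8 of supersymmetry. Each such solution is governed by a linear equation or by the equation for a Ricci-flat Kähler metric in four dimensions.

Two planar M-5-branes can preserve 5/32 or 3/16 of supersymmetry [8]. By (i), no connected five-brane asymptotic to such a pair keeps all of that supersymmetry, whatever flux it carries.

Our results concern the abelian worldvolume theories without derivative corrections. We have not solved the sectors with $N\le4$, which contain the general special Lagrangian and Cayley submanifolds. It would also be interesting to know whether the same lists hold in the non-abelian phase.
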